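# A short proof of the grid immersion theorem for four-edge-connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Dvořák, Klimošová and Seymour proved that if enough diagonal vertices of a wall in a graph are pairwise four-edge-connected, then the $g\times g$ grid has a strong immersion rooted at these vertices. Their proof relies on three theorems from the Graph Minors series. We give a short proof that uses nothing beyond augmenting paths. It shows that $361g^6$ diagonal vertices suffice.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. Let $J_g$ be the $g\times g$ grid. An *immersion* of $J_g$ in $G$ maps the vertices of $J_g$ injectively into $V(G)$, and maps its edges to pairwise edge-disjoint paths. The path for an edge joins the images of its ends and contains the image of no other vertex, so our immersions are *strong*. The immersion is *$S$-rooted* if all vertices of $J_g$ are mapped into $S$. Two vertices are *four-edge-connected* if they are joined by four edge-disjoint paths.

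For even $h\ge2$, the *elementary wall* $W_0$ of height $h$ has vertices $v_{i,j}$ for $1\le i\le h+1$ and $1\le j\le 2h+2$, except $v_{1,2h+2}$ and $v_{h+1,1}$. It has horizontal edges $v_{i,j}v_{i,j+1}$, and vertical edges $v_{i,j}v_{i+1,j}$ for $i+j$ even. A *wall* is a subdivision of an elementary wall. Its *diagonal vertices* are the $v_{i,2i}$ with $2\le i\le h$.

**Theorem.** *Let $g\ge2$, and let the wall $W$ be a subgraph of $G$. Let $S$ be a set of at least $361g^6$ diagonal vertices of $W$ that are pairwise four-edge-connected in $G$. Then $G$ has an $S$-rooted immersion of $J_g$.*

**Previous work.** With an unspecified function of $g$ in place of $361g^6$, this is the main theorem (1.5) of Chudnovsky, Dvořák, Klimošová and Seymour [1]. It implies that four-edge-connected graphs of large tree-width immerse $J_g$. A version of that consequence appears in Klimošová's thesis [2], and it is used as a black box in [3, 4, 5]. Barabash, Geelen, McCarty, McFarland and Wollan [6, §18.2] recently gave a computable bound for it in the case of 4-regular graphs.

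The only earlier proof of the rooted theorem that I know is the one in [1]. It uses an extremal choice and a splitting-off induction to modify the wall so that each vertex of $S$ has an extra path, called a fin. It then distinguishes four configurations of fins. The routing rests on theorems from Graph Minors VII, XII and XIII [7], concerning paths on surfaces, clique minors, and linkages through clique minors. As the authors note, some of these steps are only sketched.

**What is new.** The proof below is self-contained and gives a polynomial bound. It uses no theorem on graph minors and no topology, and the wall stays fixed throughout. We find $g^2$ vertices of $S$, in separate horizontal bands of the wall, each sending two paths to the left and two to the right. One explicit routing then joins these paths into a grid. The case analysis of [1] is replaced by Lemma 1, which lets a path that leaves its band return to the *same* band.

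Two ideas come from [1]: obtaining a fourth path by augmentation, and pairing such paths through a spanning tree. Lemma 1 is a coloured form of that pairing, proved by the standard greedy argument on a rooted tree. The final routing is the familiar two-page book embedding of the grid (see [8] for book embeddings).

## 2. Three lemmas

**Lemma 1.** *Let $K$ be a connected graph. Let $A_1,\dots,A_k$ be lists of vertices of $K$, with repetitions allowed, each having at least $2k$ entries. Then there are edge-disjoint paths $P_1,\dots,P_k$ such that $P_i$ joins two different entries of $A_i$. (If these entries are the same vertex, $P_i$ has no edges.)*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. We may assume that $K$ is a rooted tree. Write $K_v$ for the subtree formed by $v$ and its descendants. Choose $v$ as deep as possible such that $K_v$ contains two entries of one list, say $A_k$, and let $P_k$ be the path between them.

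This path meets $K_w$ for at most two children $w$ of $v$. Delete those subtrees. What remains is a tree containing no edge of $P_k$. By the choice of $v$, each deleted subtree contains at most one entry of each list. So every other list keeps at least $2(k-1)$ entries, and induction applies. ∎

From now on $G,W,S$ are as in the theorem. We may assume that $G$ is connected.

**Notation for the wall.** The vertices of $W_0$, viewed in $W$, are *nails*, and the members of $S$ are *terminals*. A *branch* is a path of $W$ replacing an edge of $W_0$. It is a *rung* if that edge is vertical. *Row $i$* is the horizontal path of $W$ through the nails $v_{i,j}$. *Column $k$* is the set of nails $v_{i,j}$ with $j\in\{2k-1,2k\}$; it induces a zigzag path in $W_0$ that crosses the rows in order. The diagonal vertex $v_{i,2i}$ lies in row $i$ and column $i$. A *box* is the set of nails in an interval of rows and an interval of columns. Every box is connected in $W_0$.

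A terminal $s$ has three neighbours in $W_0$: $x_s$ to its left, $y_s$ to its right, and $z_s$ in one of the two adjacent rows. The rungs at $x_s$ and $y_s$ lead to the *other* adjacent row.

**A partition of $G$.** Delete one edge from every branch of $W$. For a branch at a terminal $s$, delete the edge farthest from $s$; this is consistent because no branch joins two terminals. What remains of $W$ is a forest with one nail in each component. Extend it to a spanning forest of $G$ by attaching the remaining vertices one at a time as leaves. Let $T_v$ be the tree containing the nail $v$.

The tree $T_v$ meets $W$ only in $v$ and in interior vertices of branches at $v$. A branch from $v$ to $w$ consists of a path in $T_v$, one deleted edge, and a path in $T_w$. For a set $X$ of nails, put
$$X^+=\bigcup_{v\in X}V(T_v).$$
Disjoint sets $X$ give disjoint sets $X^+$. If $X$ is connected in $W_0$, then $G[X^+]$ is connected.

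**Lemma 2.** *For every terminal $s$ there are four edge-disjoint paths starting at $s$, each with exactly its last vertex outside $T_s$, such that the first three end at $x_s,y_s,z_s$.*

*Proof.* Identify all vertices outside $T_s$ to a single vertex $\omega$, and give every edge capacity one. The three branches at $s$ form an $s$–$\omega$ flow of value three. This flow is not maximum, since $s$ is four-edge-connected to another terminal, which lies outside $T_s$. So there is an augmenting path.

That path meets $\omega$ only at its end. The augmented flow therefore enters $\omega$ through the last edges of the three branches and through one further edge. Decomposing this integral flow, and discarding cycles, gives the four paths. ∎

Fix these paths for each terminal $s$. Let $f_s$ and $u_s$ be the last edge and the last vertex of the fourth path.

Let $B$ be a box that avoids the first and last columns of the wall. Each row of $B$ meets $B^+$ in a subpath. Extend this subpath by one edge of the row at each end, and call the result a *rail* of $B$.

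**Lemma 3.** *Let $s\in B$ be a terminal that is not in the first or last row or column of $B$, and let $u\in B^+\setminus V(T_s)$. Then there are four edge-disjoint paths, starting at $x_s,y_s,z_s,u$, of which two end at the left ends of distinct rails and two end at the right ends of distinct rails. All their other vertices lie in $B^+\setminus V(T_s)$.*

*Proof.* Let $u\in V(T_t)$, where $t\in B\setminus\{s\}$. The only rail that $T_t$ meets is the one through $t$.

Suppose first that $t$ is not in the row of $s$. Send $x_s$ left and $y_s$ right along their rail. Follow $T_t$ from $u$ towards $t$ until it first meets the rail of $t$, at $u'$ say. This uses no edge of a rail. Now send $z_s$ and $u'$ along their rails, one left and one right, moving away from each other if they are on the same rail.

Suppose next that $t$ is in the row of $s$, say to the right of $s$; the other case is symmetric. Send $x_s$ and $z_s$ left along their rails. These two paths avoid $T_t$. Let $Y$ be the path formed by the rung at $y_s$ and the two rail segments running to the right from the ends of this rung. Then $Y$ avoids the first two paths, contains $y_s$ and $t$, and joins the right ends of two rails. Follow $T_t$ from $u$ towards $t$ until it first meets $Y$, at $u'$ say. Send $y_s$ and $u'$ along $Y$, away from each other, to its two ends. ∎

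## 3. Proof of the theorem

Put $n=g^2$.

### Step 1. Choosing the bands

Divide the columns into five intervals, called *strips*, named $L_2,L_1,M,R_1,R_2$ from left to right. Give each strip other than $M$ exactly $g+1$ columns. Every row and every column contains at most one terminal, so $M$ contains at least $361n^3-4(g+1)\ge360n^3$ terminals. Divide the rows into $6n$ intervals, called *bands*, each containing at least $60n^2$ terminals of $M$. We identify strips and bands with their sets of nails.

A *cell* is the intersection of a band and a strip. There are $30n$ cells $C$, and the sets $C^+$ partition $V(G)$.

In each band $D$, consider the terminals in $M$ other than the first and the last. There are at least $60n^2-2>30n(2n-1)$ of them. So there are a set $A(D)$ of $2n$ of them and a cell $C(D)$ such that
$$u_s\in C(D)^+\quad\text{for all } s\in A(D).$$

For some $i\in\{1,2\}$, at least $3n$ bands $D$ have $C(D)$ disjoint from $L_i\cup R_i$. Put $L=L_i$ and $R=R_i$. Form a graph on these bands by joining $D$ to $D'\ne D$ when $C(D)\subseteq D'$. Every subgraph has at most as many edges as vertices, and so has a vertex of degree at most two. Hence the graph is 3-colourable and has an independent set $D_1,\dots,D_n$, which we number from top to bottom.

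Write $A_p=A(D_p)$ and $C_p=C(D_p)$. Let $B_p$ be the box formed by the nails of $D_p$ strictly between $L$ and $R$. By our choices, each index $p$ is of one of two kinds:

- *near*: $C_p\subseteq B_p$;
- *far*: $C_p$ is disjoint from $L\cup R\cup B_1\cup\dots\cup B_n$.

The two terminals that we left out of $D_p\cap M$ lie in $B_p$. So no member of $A_p$ is in the first or last row or column of $B_p$.

### Step 2. Four paths from each band

For each cell $C$, apply Lemma 1 to the connected graph $G[C^+]$ and the lists $(u_s:s\in A_p)$, where $p$ ranges over the far indices with $C_p=C$. For every far $p$ we obtain distinct terminals $s_p,s'_p\in A_p$ and a path $P_p$ in $G[C_p^+]$ from $u_{s_p}$ to $u_{s'_p}$. All these paths are pairwise edge-disjoint. For near $p$, let $s_p$ be any member of $A_p$.

Fix $p$, write $s=s_p$, and take the four paths from $s$ given by Lemma 2. If $p$ is far, prolong the fourth path along $P_p$ and then across the edge $f_{s'_p}$ into $T_{s'_p}$. In either case we now have four edge-disjoint paths from $s$, ending at $x_s,y_s,z_s$ and at some vertex $u\in B_p^+\setminus V(T_s)$.

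Every edge used so far has an end in $T_s$ or, if $p$ is far, in $C_p^+$. The paths given by Lemma 3 for $B_p,s,u$ avoid $T_s$, and also avoid $C_p^+$ if $p$ is far. Appending them therefore gives four edge-disjoint paths, which we call the *legs* of $s_p$. Two legs end at the left ends of distinct rails of $B_p$, which lie in $L^+$. The other two end at the right ends of distinct rails, which lie in $R^+$.

By construction:

**(a)** no leg of $s_p$ meets $B_q^+$ for $q\ne p$;

**(b)** every edge of a leg of $s_p$ has an end in $B_p^+$, or else $p$ is far and the edge belongs to $P_p$.

It follows that all $4n$ legs are pairwise edge-disjoint, and that no leg has an edge with both ends in $L^+\cup R^+$.

### Step 3. Joining the legs

Number the vertices of $J_g$ as $1,\dots,n$, row by row, traversing the rows in alternating directions. We map $p$ to $s_p$. Each edge of $J_g$ receives a *depth* and a *side*, as follows.

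- The *short* edges are $\{p,p+1\}$ with $g\nmid p$. Such an edge has depth $0$. Its side is $L$ if $p$ is odd and $R$ otherwise.
- The *long* edges are $\{ig+1-k,\ ig+k\}$ with $1\le i<g$ and $1\le k\le g$. Such an edge has depth $k$. Its side is $L$ if $i$ is odd and $R$ otherwise.

We describe the routing in $L$; the routing in $R$ is symmetric. Each $s_p$ has an upper and a lower leg on this side. Each vertex $p$ is incident with at most one short edge and at most one long edge on this side. Give each short edge $\{p,p+1\}$ the lower leg of $s_p$ and the upper leg of $s_{p+1}$. Then give each long edge an unused leg at each of its ends. Let $I_e$ be the closed interval of rows between the rows in which the two legs of $e$ end.

*Any two of these intervals are either disjoint, or one lies in the interior of the other and has smaller depth.* Indeed, no third leg on this side ends in the interval of a short edge, which settles every pair involving a short edge. Long edges with the same $i$ are nested in order of depth. Long edges on this side with different values of $i$ have disjoint intervals, because these values differ by at least two.

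Number the columns of $L$ as $0,1,\dots,g$, starting with the one nearest $M$. For an edge $e$ of depth $k$ with $I_e=[a,b]$, let $Q_e\subseteq L$ consist of

- the nails in rows $a$ and $b$ that lie in columns $0,\dots,k$, and
- the nails in column $k$ that lie in rows $a,\dots,b$.

This set is connected in $W_0$, and $Q_e^+$ contains the last vertices of both legs of $e$. The sets $Q_e$ are pairwise disjoint. This is clear for disjoint intervals. If $I_{e'}$ lies in the interior of $I_e$, then in the rows of $I_{e'}$ the set $Q_e$ uses only column $k$, while $Q_{e'}$ uses only columns with smaller numbers.

Finally, for each edge $e=\{p,q\}$ of $J_g$, choose an $s_p$–$s_q$ path in the union of the two legs of $e$ and the connected graph $G[Q_e^+]$. These paths are pairwise edge-disjoint: the legs are edge-disjoint, each leg is assigned to at most one edge, and the graphs $G[Q_e^+]$ are vertex-disjoint and contain no edge of a leg. By (a), and because $Q_e^+\subseteq L^+\cup R^+$, the path for $e$ contains no $s_r$ with $r\notin\{p,q\}$. This is an $S$-rooted immersion of $J_g$. ∎

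## 4. The tree-width form

Chuzhoy and Tan [9] proved that there are constants $c_1,c_2$ such that, for all $r\ge2$, every graph of tree-width at least $c_1r^9(\log r)^{c_2}$ has a $J_r$ minor. This gives statement 1.2 of [1] with a polynomial bound.

**Corollary.** *There are constants $c,c'$ such that, for all $g\ge2$, every four-edge-connected graph of tree-width at least $c\,g^{54}(\log g)^{c'}$ has an immersion of $J_g$.*

*Proof.* Let $h$ be the least even integer greater than $361g^6$. For suitable $c,c'$, the graph has a $J_{2h+2}$ minor. The elementary wall of height $h$ is a subgraph of $J_{2h+2}$ with maximum degree three, so the graph contains a subdivision of it. Apply the theorem to its $h-1$ diagonal vertices. ∎
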